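\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\newenvironment{pf}{\proof[\proofname]}{\endproof}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\bs}{\backslash}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Sig}{\Sigma}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Contractions of ratio spaces and toroidal compactifications}
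\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We contract the space of ratios of a sharp fs monoid by one explicit homotopy, obtained by adjoining a generator to the monoid. This gives a short proof of the theorem of Kato--Nakayama--Usui which links toroidal compactifications to reductive Borel--Serre compactifications.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC2020: Primary 14A21; Secondary 14D07, 32G20}
\footnotetext{Keywords: log geometry, space of ratios, toroidal compactification}}

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of Kato, Nakayama, and Usui in \cite{KNU}. (References to that work follow its arXiv version.)

Let $\Gamma\bs D$ be a Shimura variety with $\Gamma$ neat. Goresky and Tai \cite{GT} related a toroidal compactification $\Gamma\bs D_\Sig$ to the reductive Borel--Serre compactification $\Gamma\bs D^{\red}_{\BS}$ up to homotopy, provided that $\Sig$ is fine enough. In \cite{KNU}, this is done for every $\Sig$ by means of the diagram
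$$\Gamma\bs D_\Sig\longleftarrow\Gamma\bs D_{\Sig,[:]}\longrightarrow\Gamma\bs D^{\red}_{\BS}.$$
The left arrow is a case of the projection $S_{[:]}\to S$ from the space of ratios of an fs log space $S$. Its fibers are the spaces of ratios $R(P)$ of sharp fs monoids $P$. The main result (\cite{KNU} Theorems 2.2, 2.3, and 3.2) consists of three assertions.

\medskip

(A) $R(P)$ is weakly contractible and locally contractible.

(B) $S_{[:]}\to S$ induces isomorphisms of cohomologies, including the nonabelian $H^1$.

(C) In the Shimura data case, $\Gamma\bs D_{\Sig,[:]}\to\Gamma\bs D_\Sig$ is a weak homotopy equivalence.

\medskip

In \cite{KNU}, the space $R(P)$ is covered by open sets attached to flags of faces of $P$. Each is described in coordinates and contracted with the help of retractions onto the faces. Then (A) follows from a covering argument in cohomology, the Hurewicz theorem, and the theorem of \cite{KNU4} that $R(P)$ is a manifold with boundary. For (C), the triangulation of semianalytic sets is used in addition. A second route, through valuative spaces and log modifications, is sketched in \cite{KNU} Remark 4.2. In the recent paper \cite{KNUet} 2.3, the contractibility of $R(P)$ is deduced from (A), the manifold structure, and Whitehead's theorem. One could also deduce it from the manifold structure by the collar theorem, but the work then lies in constructing the charts (cf.\ \cite{KNUF} Section 2).

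Our proof of (A) uses only the three axioms of a ratio, compactness, and Gordan's theorem on linear inequalities. The point is that there is an explicit homeomorphism
$$R(P)\times[0,1]\cong R(P\oplus\N).$$
If $L:P\to\N$ is a homomorphism with trivial kernel, the pullback by $x\mapsto(x,L(x))$ is a map $R(P\oplus\N)\to R(P)$, and {\it this map is a contraction of $R(P)$}. By varying $L$, we also contract every member of a base of the topology. This proves (A), with contractibility in place of weak contractibility, and (B) follows by proper base change as in \cite{KNU}. The same homotopy contracts the inverse images of small open sets of a log smooth $S$, which gives (C) without triangulations. We also find that the map in (C) is a homotopy equivalence, as was expected in the introduction of \cite{KNU}.

Section \ref{s:pre} recalls definitions and standard facts. Section \ref{s:con} contains the proofs of (A) and (B); the sources of the ideas are indicated in Remark \ref{origin}. Section \ref{s:sm} treats log smooth spaces, and (C) is obtained in Section \ref{s:GT}.

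\section{Preliminaries}\label{s:pre}

Nothing in this section is new.

\begin{para}\label{coh}
We follow the terminology of \cite{KNU}. A space is {\it locally contractible} if its contractible open sets form a base. {\it Proper} means separated and universally closed. A continuous map $p:X\to Y$ {\it induces isomorphisms of cohomologies} if $H^m(Y,F)\to H^m(X,p^{-1}F)$ is bijective for all locally constant sheaves $F$ of sets ($m=0$), of groups ($m=0,1$), and of abelian groups (all $m$).

This holds if $p$ is proper and its fibers are contractible and locally contractible. Indeed, such a fiber is connected, its higher cohomology with constant abelian coefficients vanishes, and its torsors under a constant group are trivial because they are covering spaces. By the proper base change theorem (\cite{KU} Theorem A2.1), the stalks of $R^mp_*p^{-1}F$ are the cohomologies of the fibers. So $p_*p^{-1}F=F$ and the higher direct images are trivial. One concludes by the Leray spectral sequence, or by its exact sequence in degree one for sheaves of groups.
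\end{para}

\begin{para}\label{tools}
We use two classical theorems.

(1) (Gordan; see \cite{Sc} Section 7.8.) Let $v_1,\dots,v_k$ be elements of a free $\Z$-module $\Lambda$ of finite rank. If there is no relation $\sum m_jv_j=0$ with $m_j\in\N$ not all zero, then some homomorphism $L:\Lambda\to\Z$ satisfies $L(v_j)>0$ for all $j$.

(2) (McCord \cite{Mc} Theorem 6.) A continuous map $p:X\to Y$ is a weak homotopy equivalence if $p^{-1}(U)\to U$ is one for every member $U$ of some base of open sets of $Y$.
\end{para}

\begin{para}\label{ratio}
Let $P$ be a sharp fs monoid, written additively, and let $x_1,\dots,x_n$ be nonzero generators of $P$. A {\it ratio} on $P$ (\cite{KNU4} 4.1) is a map $r:(P\times P)\sm\{(0,0)\}\to[0,\infty]$ such that, whenever the terms are defined,

(i) $r(g,f)=r(f,g)^{-1}$,

(ii) $r(f,g)r(g,k)=r(f,k)$ if $\{r(f,g),r(g,k)\}\neq\{0,\infty\}$,

(iii) $r(f+g,k)=r(f,k)+r(g,k)$.

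\noindent The set $R(P)$ of ratios carries the topology of pointwise convergence. The three conditions are closed, so $R(P)$ is compact and Hausdorff. By (i) and (iii), we have $r(f,f)=1$, $r(0,f)=0$, and $r(af,bg)=(a/b)r(f,g)$ for integers $a,b>0$; moreover $r$ is determined by the values $r(x_i,x_j)$.

A homomorphism of sharp monoids is {\it local} if it sends nonzero elements to nonzero elements. A local homomorphism $\varphi:P\to P'$ of sharp fs monoids gives a continuous pullback $\varphi^*:R(P')\to R(P)$. A local homomorphism $L:P\to\R_{\geq0}$ gives the ratio $[L](f,g)=L(f)/L(g)$. Such an $L$ exists by \ref{tools} (1) applied to the $x_i\in P^{\gp}$, so $R(P)$ is not empty.
\end{para}

\begin{para}\label{S}
Let $E$ be $\R$ or $\C$, and let $S$ be a locally ringed space over $E$ with an fs log structure $M_S$. We assume that all residue fields are $E$ and that $s\mapsto f(s)$ is continuous for each local section $f$ of $\cO_S$.

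The {\it space of ratios} $S_{[:]}$ (\cite{KNU4} 4.2, \cite{KNU5} 4.3) consists of the pairs $(s,r)$ with $s\in S$ and $r\in R((M_S/\cO_S^\times)_s)$. For a local section $f$ of $M_S$, write $h_s(f)=-\log|f(s)|$. For sections $f,g$ of $M_S$ on an open set $U$ with $|f|,|g|<1$, and for $s\in U$, let $r_{f,g}(s,r)$ be $h_s(f)/h_s(g)$ if $f$ and $g$ are both invertible at $s$, and the value of $r$ on their classes otherwise. The topology of $S_{[:]}$ is the weakest one for which the projection to $S$ and all the $r_{f,g}$ are continuous.

Near a given $s_0\in S$, there is a chart $P\to M_S$ with $P=(M_S/\cO_S^\times)_{s_0}$. The generators $x_i$ vanish at $s_0$, so after shrinking $S$ we have $|x|<1$ on $S$ for all $x\in P\sm\{0\}$. Let us call $\rho\in R(P)$ {\it compatible} with a homomorphism $h:P\to[0,\infty]$ if
$$\rho(f,g)=h(f)/h(g)\quad\text{whenever }0<h(g)<\infty.$$
The next lemma rewrites the definition in such a chart (cf.\ \cite{KNU4} 4.2). We include the verification for completeness.
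\end{para}

\begin{lem}\label{chart}
For a chart as above, $S_{[:]}$ is homeomorphic over $S$ to the closed subset
$$\{(s,\rho)\mid \rho\text{ is compatible with }h_s\}$$
of $S\times R(P)$. Consequently, for any $S$ as in $\ref{S}$, the map $S_{[:]}\to S$ is proper, and its fiber over $s$ is homeomorphic to $R((M_S/\cO_S^\times)_s)$.
\end{lem}

\begin{pf}
The subset is closed, since each condition equates two continuous functions on an open set. Send $(s,r)$ to $(s,\rho)$, where $\rho(f,g)=r_{f,g}(s,r)$, $\rho(0,g)=0$, and $\rho(f,0)=\infty$ for $f,g\in P\sm\{0\}$.

Let $Q=\{x\in P\mid h_s(x)<\infty\}$, so that $(M_S/\cO_S^\times)_s=P/Q$. Then $\rho$ is given by $r$ on the pairs with a member outside $Q$, and by $h_s$ on the pairs with a member in $Q$. In each instance of (i)--(iii), all the pairs are of the first kind or all are of the second kind. So $\rho$ is a ratio, compatible with $h_s$. Conversely, a compatible $\rho$ satisfies $\rho(a,g)=0$ for $a\in Q$ and $g\notin Q$. By (i) and (iii), its values on the pairs of the first kind descend to a ratio on $P/Q$. Thus we have a continuous bijection.

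It remains to see that every $r_{f,g}$ in \ref{S} is continuous in $(s,\rho)$. On the open set where $f$ or $g$ is invertible, it is $h_s(f)/h_s(g)$. Near any other point, write $f=ux$ and $g=vy$ in $M_S$, with units $u,v$ and with $x,y\in P\sm\{0\}$. Then
$$r_{f,g}=\rho(x,y)\cdot\frac{1+h_s(u)/h_s(x)}{1+h_s(v)/h_s(y)},$$
and the last factor is continuous with values in $(0,\infty)$.

The final assertions hold because $R(P)$ is compact Hausdorff and every $\rho$ is compatible with $h_{s_0}$.
\end{pf}

\section{Contractibility}\label{s:con}

The aim of this section is the following.

\begin{thm}\label{main1}
Let $S$ be as in $\ref{S}$.

$(1)$ Every fiber of $S_{[:]}\to S$ is contractible and locally contractible.

$(2)$ The map $S_{[:]}\to S$ induces isomorphisms of cohomologies.
\end{thm}

By Lemma \ref{chart} and \ref{coh}, both parts follow from the next theorem.

\begin{thm}\label{contr}
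The space $R(P)$ is contractible and locally contractible for every sharp fs monoid $P$.
\end{thm}

Since $R(\{0\})$ is a point, we assume $P\neq\{0\}$. Fix nonzero generators $x_1,\dots,x_n$.

\begin{para}\label{base}
For a finite subset $I$ of $P\times(P\sm\{0\})$, put
$$V(I)=\{r\in R(P)\mid r(f,g)<1\text{ for all }(f,g)\in I\}.$$
In particular, $V(\emptyset)=R(P)$. These sets form a base of the topology: for integers $a,b>0$, the condition $r(f,g)<b/a$ means $r(af,bg)<1$, and $r(f,g)>b/a$ means $r(bg,af)<1$.

If $r(f,g)$ and $r(f',g')$ are finite, then
\begin{equation}\tag{$*$}
r(f+f',g+g')=(1-w)\,r(f,g)+w\,r(f',g'),
\end{equation}
where $w=r(g',g+g')\in[0,1]$. Indeed, $r(g,g+g')+r(g',g+g')=1$ by (iii). So by (ii), the two terms on the right are $r(f,g+g')$ and $r(f',g+g')$.
\end{para}

\begin{lem}\label{dense}
Every nonempty $V(I)$ contains $[L]$ for some local homomorphism $L:P\to\N$. In particular, these $[L]$ are dense in $R(P)$.
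\end{lem}

\begin{pf}
Let $r\in V(I)$. We may add the pairs $(0,x_i)$ to $I$ without changing $V(I)$. Write $I=\{(f_j,g_j)\}_j$. If $m_j\in\N$ are not all zero, repeated use of $(*)$ gives $r(\sum m_jf_j,\sum m_jg_j)<1$, and hence $\sum m_j(g_j-f_j)\neq0$ in $P^{\gp}$. By \ref{tools} (1), there is $L:P^{\gp}\to\Z$ with $L(f_j)<L(g_j)$ for all $j$. In particular $L(x_i)>0$ for all $i$, and $[L]\in V(I)$.
\end{pf}

\begin{lem}\label{cyl}
Let $P'=P\oplus\N e$. Then the map
$$R(P')\to R(P)\times[0,1]\;;\;\;\rho\mapsto\Bigl(\rho|_P,\ \frac1n\sum_{i=1}^n\frac1{1+\rho(x_i,e)}\Bigr)$$
is a homeomorphism.
\end{lem}

\begin{pf}
This is a continuous map of compact Hausdorff spaces, so it suffices to show that it is bijective.

Extend a local homomorphism $L:P\to\N$ to $P'\to\R_{\geq0}$ by $e\mapsto\lambda\in(0,\infty)$. The resulting ratio is sent to $([L],\frac1n\sum_i\lambda/(\lambda+L(x_i)))$. So the image contains $\{[L]\}\times(0,1)$. It is therefore dense by Lemma \ref{dense}. It is also compact, so the map is surjective.

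Suppose that $\rho\neq\rho'$ have the same image. A ratio is determined by its values on pairs of generators, so $\rho(x_i,e)\neq\rho'(x_i,e)$ for some $i$. As the two sums are equal, inequalities occur in both directions. Thus there are $i,j$ with
$$\rho(x_i,e)<\rho'(x_i,e),\qquad\rho(e,x_j)<\rho'(e,x_j).$$
The left sides are finite and the right sides are nonzero. Multiplying and using (ii), we get $\rho(x_i,x_j)<\rho'(x_i,x_j)$, contrary to $\rho|_P=\rho'|_P$.
\end{pf}

\begin{para}\label{homotopy}
We prove Theorem \ref{contr} by contracting each nonempty $V(I)$. Let $r_t\in R(P')$ correspond to $(r,t)\in R(P)\times[0,1]$ under Lemma \ref{cyl}. Then $r_0(x_i,e)=\infty$ and $r_1(x_i,e)=0$ for all $i$. Hence
\begin{equation}\tag{$**$}
r_0(g,e)=\infty,\quad r_1(g,e)=0\qquad\text{for all }g\in P\sm\{0\}.
\end{equation}
Take $[L]\in V(I)$ as in Lemma \ref{dense}. The local homomorphism $\varphi:P\to P'\,;\;x\mapsto x+L(x)e$ gives a continuous map
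$$C:R(P)\times[0,1]\to R(P)\;;\;\;(r,t)\mapsto\varphi^*r_t.$$
If $r(f,g)<\infty$, then $(*)$ for $r_t$ reads
$$C(r,t)(f,g)=(1-w)\,r(f,g)+w\,\frac{L(f)}{L(g)},\qquad w=\frac{L(g)}{L(g)+r_t(g,e)}.$$
So $C$ maps $V(I)\times[0,1]$ into $V(I)$. By $(**)$, we have $w=0$ for $t=0$ and $w=1$ for $t=1$. Since one of $r(f,g)$ and $r(g,f)$ is always finite, it follows from (i) that $C(r,0)=r$ and $C(r,1)=[L]$. This completes the proof. \qed
\end{para}

\begin{rem}\label{origin}
For a local homomorphism $h:P\to\R_{\geq0}$, the path $C([h],t)$ is the segment $[h+\lambda L]$, with the time $t=\frac1n\sum_i\lambda/(\lambda+h(x_i))$. Each order of magnitude among the $h(x_i)$ thus receives a definite share of the time, which is why the homotopy extends to the boundary.

Moving toward a fixed interior point $L$ is already a feature of \cite{KNU} Lemma 2.8. Lemma \ref{cyl} is modelled on two familiar constructions. One is the map forgetting a marked point on the moduli spaces of Losev and Manin \cite{LM}, whose fibers are chains of projective lines; $R(\N^{n+1})\to R(\N^n)$ is its nonnegative real part. The other is the parametrization of broken gradient lines by the value of a Morse function. No result from these theories is used.
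\end{rem}

\section{Log smooth version}\label{s:sm}

Here we extend the homotopy of \ref{homotopy} from a fiber to its neighborhoods.

\begin{thm}\label{smooth}
Let $S$ be a log smooth fs log analytic space over $\C$.

$(1)$ The map $S_{[:]}\to S$ is a weak homotopy equivalence, and $S_{[:]}$ is locally contractible.

$(2)$ If $S$ is Hausdorff and second countable, this map is a homotopy equivalence.
\end{thm}

\begin{para}\label{model}
Let $P$ and $x_i$ be as in \ref{ratio}. For $0<\ep<1$, put
$$Z=\{z\in\Hom(P,\C^{\mathrm{mult}})\mid|z(x_i)|<\ep\text{ for all }i\},$$
with the log structure given by $P$. Let $o\in Z$ be the point which vanishes on $P\sm\{0\}$. The space $Z$ contracts to $o$ by $z(x)\mapsto t^{L(x)}z(x)$, for any local $L:P\to\N$. By Lemma \ref{chart}, we regard $Z_{[:]}$ as the set of $(z,r)\in Z\times R(P)$ such that $r$ is compatible with $h_z=-\log|z|$.
\end{para}

\begin{lem}\label{tube}
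If $V(I)$ is nonempty, $W=Z_{[:]}\cap(Z\times V(I))$ is contractible. In particular, $Z_{[:]}$ is contractible.
\end{lem}

\begin{pf}
We may assume $P\neq\{0\}$. Let $L$, $\varphi$, $r_t$, and $C$ be as in \ref{homotopy}. For $(z,r)\in W$ and $t\in[0,1]$, put $z_t(0)=1$ and
$$z_t(x)=z(x)\,|z(x)|^{L(x)r_t(e,x)}\qquad(x\in P\sm\{0\}).$$
Here $\zeta|\zeta|^c$ means $0$ if $\zeta=0$ or $c=\infty$. It is continuous on $\{|\zeta|<1\}\times[0,\infty]$, and its absolute value is at most $|\zeta|$. Hence $z_t(x)$ is continuous in $(z,r,t)$. By $(**)$, we have $z_0=z$ and $z_1=o$. So $(z_t,C(r,t))$ is a contraction of $W$ to $(o,[L])$, once we know that $z_t$ is a homomorphism and that $C(r,t)$ is compatible with $h_{z_t}$.

If $z=o$, then $z_t=o$ and both are clear. Otherwise choose $a\in P$ with $0<h_z(a)<\infty$, and consider the homomorphism
$$h':P'\to[0,\infty]\;;\;\;y\mapsto h_z(a)\,r_t(y,a).$$
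It extends $h_z$, and $r_t$ is compatible with it by (ii). In particular, $r_t(e,x)=h'(e)/h_z(x)$ if $x\neq0$ and $z(x)\neq0$. Thus $z_t(x)=z(x)\exp(-L(x)h'(e))$ for all $x\neq0$. So $z_t$ is a homomorphism with $h_{z_t}=h'\circ\varphi$, and $C(r,t)=\varphi^*r_t$ is compatible with $h'\circ\varphi$.
\end{pf}

\begin{para}
We prove Theorem \ref{smooth} (1). Let $s\in S$ and $P=(M_S/\cO_S^\times)_s$. By log smoothness, $s$ has arbitrarily small open neighborhoods $U\cong Z\times B$, where $B$ is an open ball in some $\C^d$ with the trivial log structure and $s$ corresponds to $(o,0)$. Both $U$ and its inverse image $Z_{[:]}\times B$ are contractible. So \ref{tools} (2) applies. Further, as $\ep$, $B$, and $I$ vary, the contractible open sets $W\times B$ include a fundamental system of neighborhoods of each point over $s$. \qed
\end{para}

\begin{para}\label{anr}
We prove (2), which is not needed for (A)--(C). Since $R(P)$ is a compact subset of $[0,\infty]^{n^2}$, Lemma \ref{chart} shows that $S_{[:]}$, like $S$, is Hausdorff, second countable, and locally homeomorphic to locally compact subsets of Euclidean spaces. In particular, both spaces are separable and metrizable.

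A locally compact and locally contractible subset of a Euclidean space is a neighborhood retract (\cite{Do} IV 8.12), hence an absolute neighborhood retract (ANR). A separable metrizable space which is locally an ANR is an ANR (\cite{Ha}), and so has the homotopy type of a CW complex (\cite{Mi} Theorem 1). Now (2) follows from (1) by Whitehead's theorem. \qed
\end{para}

\section{Application to toroidal compactifications}\label{s:GT}

\begin{para}\label{setting}
We take the setting of \cite{KNU} 3.1. Thus $D$ is the period domain of a reductive group $G$ over $\Q$ and an $\R$-polarizable homomorphism $h_0:S_{\C/\R}\to G_\R$ as in \cite{KNU5}. With $G'$ the commutator group of $G$, we are given a weak fan $\Sig$ in $\Lie(G')$ and a neat semi-arithmetic subgroup $\Gamma$ of $G'(\Q)$ strongly compatible with $\Sig$. In the {\it Shimura data case}, the only Hodge types of $\Lie(G_\R)$ are $(1,-1)$, $(0,0)$, and $(-1,1)$.

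We recall the structure of $\Gamma\bs D_\Sig$ from \cite{KNU5} Section 4. It is a Hausdorff log manifold, and $\Gamma\bs D_{\Sig,[:]}$ is its space of ratios. For $\sigma\in\Sig$, there is a $\sigma_\C$-torsor $E_\sigma\to\Gamma(\sigma)^{\gp}\bs D_\sigma$, and the bases of these torsors cover $\Gamma\bs D_\Sig$ by local isomorphisms. Here $E_\sigma$ is open, for the strong topology, in the subset of the log smooth space $\mathrm{toric}_\sigma\times\check D$ defined by Griffiths transversality.

In the Shimura data case, $F^{-1}\Lie(G_\C)=\Lie(G_\C)$ for all $F\in\check D$. Transversality is then automatic, and $E_\sigma$ is an ordinary open set of $\mathrm{toric}_\sigma\times\check D$. So $\Gamma\bs D_\Sig$ is a log smooth fs log analytic space. It is second countable, as there are only countably many rational cones.
\end{para}

\begin{thm}\label{main2}
In the setting of $\ref{setting}$, let $p:\Gamma\bs D_{\Sig,[:]}\to\Gamma\bs D_\Sig$ be the projection.

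$(1)$ Every fiber of $p$ is contractible and locally contractible.

$(2)$ The map $p$ induces isomorphisms of cohomologies.

$(3)$ In the Shimura data case, $p$ is a homotopy equivalence.
\end{thm}

\begin{pf}
Apply Theorems \ref{main1} and \ref{smooth} to $S=\Gamma\bs D_\Sig$.
\end{pf}

\begin{para}
In the Shimura data case, the fundamental diagram of \cite{KNU5} provides a continuous map $q:\Gamma\bs D_{\Sig,[:]}\to\Gamma\bs D^{\red}_{\BS}$ (see \cite{KNU5} Theorem 3.8.2 and \cite{KNU} 3.3). Composing $q$ with a homotopy inverse of $p$, we recover the complement to \cite{GT} given in \cite{KNU}, in the following form.
\end{para}

\begin{cor}
In the Shimura data case, there is a continuous map $\Gamma\bs D_\Sig\to\Gamma\bs D^{\red}_{\BS}$, unique up to homotopy, whose composition with $p$ is homotopic to $q$. We have canonical maps
$$(p^*)^{-1}q^*:H^m(\Gamma\bs D^{\red}_{\BS},A)\to H^m(\Gamma\bs D_\Sig,A)$$
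for $A$ a set $(m=0)$, a group $(m=0,1)$, or an abelian group $(m\in\Z)$.
\end{cor}

\begin{rem}
The passage from a weak homotopy equivalence to a homotopy equivalence in \ref{anr} is standard, and could equally be applied to the local triangulations in \cite{KNU}. We have not treated the valuative variants in Sections 4 and 5 of \cite{KNU}. Theorem \ref{main1} can be substituted there for \cite{KNU} Theorem 2.2.
\end{rem}

\end{document}
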